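\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true, linkcolor=blue, citecolor=blue]{hyperref}

\newcommand{\slt}{{\mathfrak{sl}_2}}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Ho}{\mathbf{H}}
\newcommand{\Eo}{\mathbf{E}}
\newcommand{\Do}{\mathbf{D}}
\newcommand{\U}{\mathbf{U}}
\newcommand{\HV}{\mathrm{HV}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\VV}{\mathcal{V}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\md}{\mathsf{d}}
\newcommand{\wt}{\widetilde}
\newcommand{\wb}{\overline}
\newcommand{\qn}[1]{\left\{#1\right\}}
\newcommand{\nm}[1]{\left\|#1\right\|}

\newtheorem{theo}{Theorem}[section]
\newtheorem{Lem}[theo]{Lemma}
\newtheorem{Prop}[theo]{Proposition}
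\theoremstyle{definition}
\newtheorem{Def}[theo]{Definition}
\newtheorem{rmq}[theo]{Remark}

\begin{document}
\title{Hopf $G$-coalgebras and the Thurston norm}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For $G=\C^*$, we prove an adjunction inequality for the modified invariants of closed $G$-manifolds defined by a large class of Hopf $G$-coalgebras. Together these invariants determine the Thurston norm and the fibered classes of every closed irreducible $3$-manifold.
\end{abstract}

\maketitle

\section{Introduction}
In \cite{CGP}, Costantino, Geer and Patureau-Mirand used non-semisimple categories of modules over quantum groups to define invariants of closed $3$-manifolds equipped with a cohomology class. Geer, Ha and Patureau-Mirand \cite{GHP} later constructed an invariant $\HV'(M,\omega)$ of this kind from any ribbon Hopf $G$-coalgebra with suitable integrals. When $G=\C^*$, a closed manifold $M$ is assigned a function on $H^1(M,G)$, and one would like to know what this function says about $M$.

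For quantum $\slt$ at a fourth root of unity the function is essentially the Reidemeister torsion \cite{BCGP}, whose degree is a lower bound for the Thurston norm \cite{McM,Tu02}. Beyond torsion, the results known to us concern knots and links in $S^3$. L\'opez Neumann and van der Veen proved genus bounds for the knot polynomials of graded Hopf algebras and of unrolled quantum groups \cite{LV1,LV2}, and a fibering obstruction for $\slt$ \cite{LV3}; see \cite{GL} for Lie superalgebras. They ask in \cite{LV1} whether the genus can be detected by varying the Hopf algebra, without supplying a non-abelian representation of the knot group.

Here we prove a bound for all closed $3$-manifolds, and we answer the closed version of that question. We introduce the notion of a \emph{tame} Hopf $G$-coalgebra. This is a growth condition as the degree $t\in G$ tends to $0$, governed by a number $d$ called the slope. For a tame Hopf $G$-coalgebra and a non-zero class $\phi\in H^1(M,\Z)$ we show that
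$$\HV'(M,\omega\, t^\phi)=O\big(|t|^{-d\nm\phi_T}\big)\qquad(t\to0),$$
where $\nm\phi_T$ is the Thurston norm. If $M$ is irreducible and $\nm\phi_T>0$, then some tame Hopf $G$-coalgebra attains this bound. Moreover, the coefficients of the extremal power of $t$ decide whether $\phi$ is fibered.

The paper is organized as follows. In Section \ref{S:adj} we define tameness and prove the inequality (Theorem \ref{T:adj}). The proof uses the description of a Seifert surface by the cores of its bands, which is due to Habiro \cite{Hab} and is also the basis of \cite{LV1}. In Section \ref{S:det} we prove the detection results (Theorem \ref{T:det}). For this we build Hopf $G$-coalgebras from finite groups and exterior algebras, whose invariants are sums of twisted torsions in which leading terms cannot cancel. The link between exterior algebras and twisted torsion is due to L\'opez Neumann \cite{LN}. The topological input consists of theorems of Friedl--Nagel \cite{FN} and Friedl--Vidussi \cite{FV}, which rest on the work of Agol, Przytycki and Wise. In Section \ref{S:ex} we show that tameness holds for ribbon doubles of graded Hopf algebras with semisimple degree zero part, and for the $\slt$ example of \cite{GHP} at even roots of unity. We do not claim that $\slt$ alone detects the norm, but we show that it gives arbitrarily large lower bounds on manifolds with trivial Alexander polynomial.

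\section{The adjunction inequality}\label{S:adj}
We work over $\C$, and $G=\C^*$ is written multiplicatively. All $3$-manifolds denoted by $M$ are closed, connected and oriented.

\subsection{The modified invariant}\label{ss:HV}
We use the definitions of \cite{GHP}. Let $\Ho=\{\Ho_t\}_{t\in G}$ be a ribbon Hopf $G$-coalgebra with pivot $g$ and twist $\theta$. Its neutral component $\Ho_1$ is a Hopf algebra. A symmetrized integral is a family of forms $\mu_t\in\Ho_t^*$ such that
$$(\mu_s\otimes g_t)\Delta_{s,t}(x)=\mu_{st}(x)1,\qquad \mu_t(xy)=\mu_t(yx),\qquad \mu_{t^{-1}}S_t=\mu_t.$$
We assume that $\mu$ is twist non-degenerate, and normalized so that $\mu_1((g_1\theta_1)^{\pm1})=\delta^{\pm1}$. We also assume that a modified symmetrized integral $\mu'=\{\mu'_t\}_{t\in G'}$ is given, with $G\setminus G'$ finite. Thus $\mu'_t$ is a form on the center of $\Ho_t$, and $\mu_s(g_s^{-1}\,\cdot)\otimes\mu'_t=\mu'_s\otimes\mu_t(g_t\,\cdot)$ on the centralizer of $\Delta_{s,t}(\Ho_{st})$.

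Let $\omega\in H^1(M,G)$, and color each component of a surgery presentation of $M$ by the value of $\omega$ on its meridian. Suppose the first color is in $G'$, and let $T$ be obtained by cutting the first component open. By \cite[Theorem 3.11]{GHP},
\begin{equation}\label{E:HV}
\HV'(M,\omega)=\delta^{-\mathrm{sign}}\,(\mu'\otimes\mu\otimes\cdots\otimes\mu)\big(J(T,\omega)\big)
\end{equation}
is an invariant of $(M,\omega)$. Here $J$ is the universal invariant and $\mathrm{sign}$ is the signature of the linking matrix. The forms $\mu$ are applied first, and they produce a central element.

In all our examples $\mu'$ arises as follows. The algebras $\Ho_t=\bigoplus_{y\in Y}\Ho_t^y$ are graded by an abelian group $Y$, with $\Delta(\Ho^y)\subset\Ho^y\otimes\Ho^y$ and $S(\Ho^y)\subset \Ho^{-y}$. The part $\wt\Ho=\Ho^0$ is of finite type, contains the pivot, and is semisimple in the degrees $t\in G'$. Finally $\mu=\mu\circ\pi$, where $\pi$ is the projection onto $\wt\Ho$. We then say that $\wt\Ho$ is a \emph{core} of $\Ho$. For $t\in G'$ write $\mu_t=\sum_N d_N\tr_N$ on $\wt\Ho_t$, where $N$ runs over the simple $\wt\Ho_t$-modules. By \cite[Theorem 3.5 and Remark 3.6]{GHP},
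\begin{equation}\label{E:mu'}
\mu'_t=\sum_N\frac{d_N^2}{\dim N}\tr_N
\end{equation}
is a modified symmetrized integral of $\wt\Ho$. Since $\pi$ is a map of $\wt\Ho$-bimodules, it preserves the relevant centralizers, so $\mu'\circ\pi$ is a modified symmetrized integral of $\Ho$.

\subsection{Tame Hopf $G$-coalgebras}
If $V$ is a finite dimensional $\Ho_t$-module, then $V\otimes V^*=\End(V)$ is an $\Ho_1$-module, with $x\cdot f=x_{(1)}fS(x_{(2)})$.

\begin{Def}[tameness]\label{D:tame}
Let $d\ge0$. We say that $\Ho$ is \emph{tame of slope $d$} if for all small $t\in G$ there is a set $\VV_t$ of $\Ho_t$-modules with chosen bases, of uniformly bounded dimension, with the following properties as $t\to0$. All estimates are uniform in $V\in\VV_t$.
\begin{enumerate}
\item For each $x\in\Ho_1$, the matrix of $x$ on $V\otimes V^*$ is $O(1)$.
\item The matrices of $g_t^{\pm1}$ on $V$ are $O(|t|^{\pm d})$.
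\item There is a constant $C$ such that, for $y\in\Ho_t$ and central $z\in \Ho_t$,
$$|\mu_t(y)|\le C|t|^d\nm y,\qquad |\mu'_t(z)|\le C|t|^{2d}\nm z.$$
Here $\nm y$ is the supremum of the absolute values of the matrix entries of $y$ on the modules of $\VV_t$.
\end{enumerate}
\end{Def}

\begin{rmq}\label{R:core}
If $\Ho$ has a core, it is enough to check (3) on the core. Indeed, enlarge $\VV_t$ by twisting its modules with the automorphisms given by the unitary characters of $Y$. This does not change the matrices in (1) and (2). Since $\pi$ is the average of these automorphisms, we then have $\nm{\pi(y)}\le\nm y$.
\end{rmq}

\subsection{Surgery presentations adapted to a class}
For a closed connected surface put $\chi_-=\max(0,-\chi)$. The Thurston norm $\nm\phi_T$ is the minimum of $\sum_j\chi_-(\Sigma_j)$ over the embedded oriented surfaces dual to $\phi$, with components $\Sigma_j$. The first step in the next proof is Turaev's reduction of weighted surfaces \cite{Tu02}.

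\begin{Lem}\label{L:surgery}
Let $0\ne\phi\in H^1(M,\Z)$. Then $M$ has an oriented surgery presentation $K_1\cup\dots\cup K_m\cup L\subset S^3$, with $m\geq1$, such that:
\begin{enumerate}
\item the $K_j$ bound pairwise disjoint Seifert surfaces $F_j\subset S^3\setminus L$, of genus $h_j$;
\item $\phi$ takes a value $n_j>0$ on the meridian of $K_j$ and vanishes on the meridians of $L$;
\item $\sum_jn_j(2h_j-2)\le\nm\phi_T$.
\end{enumerate}
\end{Lem}
\begin{proof}
Consider families of disjoint closed connected oriented surfaces $\Sigma_1,\dots,\Sigma_m$, with positive integer weights $n_j$, such that $\sum n_j[\Sigma_j]$ is dual to $\phi$ and $\sum n_j\chi_-(\Sigma_j)\le\nm\phi_T$. Choose one with $m$ minimal.

We claim that its complement is connected. Otherwise the boundary of one complementary component gives a relation $\sum\epsilon_j[\Sigma_j]=0$, with $\epsilon_j\in\{0,\pm1\}$ not all zero. After a global change of sign, $\sum\epsilon_j\chi_-(\Sigma_j)\ge0$ and some $\epsilon_j$ equals $1$. Put $c=\min\{n_j:\epsilon_j=1\}$. The weights $n_j-c\epsilon_j$ then give a family with fewer surfaces, a contradiction.

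So there are disjoint loops $\gamma_j$ such that $\gamma_j$ meets $\Sigma_j$ transversally in one point and misses the other surfaces. Let $M'$ be obtained by integral surgery on these loops, and let $K_j\subset M'$ be the dual knots. The punctured surfaces $\Sigma_j$ extend to disjoint Seifert surfaces $F_j$ of the $K_j$, and surgery on the $K_j$ with the framings of the $F_j$ gives back $M$. Choose a framed link in $M'$ on which surgery gives $S^3$. Each $F_j$ is a thickened graph, so this link can be isotoped off the $F_j$. Let $L\subset S^3$ be its dual link.

In $M$, the meridian of $K_j$ is parallel to $\gamma_j$, and the meridians of $L$ miss the $\Sigma_j$. This gives (2) for suitable orientations, and (3) holds because $2h_j-2\le\chi_-(\Sigma_j)$.
\end{proof}

\subsection{The inequality}
For $t\in G$, let $t^\phi\in H^1(M,G)$ be the class $\gamma\mapsto t^{\phi(\gamma)}$.

\begin{theo}\label{T:adj}
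Let $\Ho$ be tame of slope $d$. For every $M$, every $\omega\in H^1(M,G)$ and every non-zero $\phi\in H^1(M,\Z)$,
$$\HV'(M,\omega\,t^\phi)=O\big(|t|^{-d\nm\phi_T}\big)\qquad\text{as }t\to0.$$
\end{theo}
\begin{proof}
We use the presentation of Lemma \ref{L:surgery}. The colors of $L$ do not depend on $t$. The color $t_j$ of $K_j$ is a constant multiple of $t^{n_j}$, so it tends to $0$ and lies in $G'$ for small $t$.

Each $F_j$ is a disc with $2h_j$ bands. Choose a diagram in which the discs lie side by side at the top, with the disc of $F_1$ on the right, and the bands and $L$ lie below. Turning a disc over if necessary, we arrange that when $K_j$ is colored by a module $V$, each end of a band of $F_j$ reads $V\otimes V^*$. Since the $F_j$ are orientable, we may take the bands to be blackboard thickenings of their cores.

Cut $K_1$ on the upper edge of its disc, and pull its right end down on the right of the diagram. Mark the other $K_j$ on the upper edges of their discs. Multiply the beads starting from these points, and apply $\mu$ to the components of $L$. We obtain an element $Z\in\Ho_{t_1}\otimes\cdots\otimes\Ho_{t_m}$ with
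\begin{equation}\label{E:Z}
\HV'(M,\omega\, t^\phi)=\delta^{-\mathrm{sign}}(\mu'_{t_1}\otimes\mu_{t_2}\otimes\cdots\otimes\mu_{t_m})(Z).
\end{equation}

Now consider the tangle formed by $L$ and the cores of the bands, the latter colored by $1\in G$. Multiplying its beads and applying $\mu$ to the components of $L$ gives an element
$$X\in\Ho_1^{\otimes 2(h_1+\dots+h_m)}$$
which does not depend on $t$.

Fix $V_j\in\VV_{t_j}$. By the coproduct axioms for the R-matrix and the pivot, the two sides of a band of $F_j$ act as a single strand colored by the $\Ho_1$-module $P_j=V_j\otimes V_j^*$. Hence the matrix of $Z$ on $\bigotimes V_j$, viewed as a vector of $\bigotimes P_j$, is obtained in four steps.
\begin{enumerate}
\item[(a)] For each band of $F_j$ take the canonical vector of $P_j\otimes P_j^*$. Act by $X$ on the factors $P_j$, and permute the factors into the order of the ends of the bands.
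\item[(b)] For each band, identify $P_j^*=V_j^{**}\otimes V_j^*$ with $P_j$ by the pivotal isomorphism $V_j^{**}\to V_j$, whose matrix is that of $g_{t_j}^{-1}$.
\item[(c)] Multiply the $4h_j$ factors $P_j=\End(V_j)$, the empty product being the identity. This is the contribution of the caps $V_j^*\otimes V_j\to\C$ between consecutive ends, which carry no pivot.
\item[(d)] For $j\ge2$, multiply by $g_{t_j}$. This is the contribution of the upper edge of the disc.
\end{enumerate}
Step (a) produces a bounded vector by Definition \ref{D:tame}(1), since $X$ is a fixed finite sum of pure tensors. By Definition \ref{D:tame}(2), the matrix entries of $Z$ are therefore
$$O\Big(|t_1|^{-2h_1d}\prod_{j\ge2}|t_j|^{(1-2h_j)d}\Big),$$
uniformly in the $V_j$.

We apply Definition \ref{D:tame}(3) to the factors $m,m-1,\dots,2$ in turn, each time after taking fixed matrix entries in the remaining factors. We then apply it to the resulting central element of $\Ho_{t_1}$. Equation \eqref{E:Z} gives
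$$\HV'(M,\omega\,t^\phi)=O\Big(\prod_{j}|t_j|^{(2-2h_j)d}\Big)=O\big(|t|^{-d\sum n_j(2h_j-2)}\big),$$
and Lemma \ref{L:surgery}(3) finishes the proof.
\end{proof}

Replacing $\phi$ by $-\phi$ gives the bound $O(|t|^{d\nm\phi_T})$ as $t\to\infty$.

\section{Detection of the Thurston norm and of fibered classes}\label{S:det}
Let $\Gamma$ be a finite group and let $W$ be a representation $\Gamma\to\mathrm{GL}_w(\Z)$, with $w\geq 1$. Put $V=(W\otimes\C)^{\oplus4}$ and $n=4w$. Let $\{v_i\}$ and $\{\psi_i\}$ be dual bases of $V$ and $V^*$. The group $\Pi=\Gamma\times G$ acts on $V$, with $G$ acting by scalars. Elements of $\Pi_t=\Gamma\times\{t\}$ have determinant $t^n$.

\subsection{A family of ribbon Hopf $G$-coalgebras}
The following construction is a bosonized form of the Drinfeld double of $\Lambda V\rtimes\C[\Pi]$; compare \cite{Vi05,LN}. Let $\Eo_t$ be the algebra generated by the group $\Pi$, an involution $\sigma$, orthogonal idempotents $e_x$ ($x\in\Pi_t$) with sum $1$, and the vector spaces $V$ and $V^*$. The relations are as follows, for $y\in\Pi$, $v\in V$ and $\psi\in V^*$. The element $\sigma$ anticommutes with $v$ and $\psi$, and commutes with $y$ and $e_x$. The $e_x$ commute with $v$ and $\psi$. Finally,
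\begin{gather*}
yvy^{-1}=y(v),\qquad y\psi y^{-1}=\psi\circ y^{-1},\qquad ye_xy^{-1}=e_{yxy^{-1}},\\
v^2=\psi^2=0,\qquad v\psi+\psi v=\sum_x\psi\big(v-x(v)\big)e_x.
\end{gather*}
Thus $\Eo_t$ is the crossed product of a sum of Clifford algebras by $\Pi\times\Z/2$. It has the basis $v_I\psi_Je_x\,y\,\sigma^\epsilon$, where $I,J\subset\{1,\dots,n\}$ and $\epsilon\in\{0,1\}$.

We declare $y$ and $\sigma$ to be grouplike, and we set
\begin{align*}
\Delta(e_x)&=\sum_{x'x''=x}e_{x'}\otimes e_{x''},& S(e_x)&=e_{x^{-1}},\\
\Delta(v)&=v\otimes1+\sigma\otimes v,& S(v)&=-\sigma v,\\
\Delta(\psi)&=\psi\otimes1+\sum_x\sigma e_x\otimes(\psi\circ x),& S(\psi)&=-\sigma\sum_xe_x\,(\psi\circ x^{-1}).
\end{align*}
Each sum runs over the idempotents of the algebra in which it is taken. The counit vanishes on $V$, on $V^*$ and on the $e_x$ with $x\neq1$. A check on the generators shows that $\Eo=\Eo(\Gamma,W)$ is a Hopf $G$-coalgebra; for the last relation one uses $1-x'x''=(1-x')+x'(1-x'')$. The square of the antipode is conjugation by $\sigma$, so $g_t=t^{n/2}\sigma$ is a pivot.

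\begin{Prop}
Let $\RR_\sigma=\frac12(1\otimes1+\sigma\otimes1+1\otimes\sigma-\sigma\otimes\sigma)$, and put $Q=\sum_i\psi_i\sigma\otimes v_i$ and $\Xi=\sum_xe_x\otimes x$. Then $\RR=\RR_\sigma\exp(-Q)\,\Xi$ is an R-matrix for $\Eo$.
\end{Prop}
\begin{proof}
View modules as superspaces with parity operator $\sigma$. The flip composed with $\RR_\sigma$ is the signed flip. So it suffices to check the axioms for $\RR'=\exp(-Q)\Xi$ with the sign rule.

For $a$ in $V$ or $V^*$, write $a^{(k)}$ for its action on the $k$-th factor with the sign rule, and let $x_k$ denote the label of the idempotent on that factor. Then $Q=\sum\psi_i^{(1)}v_i^{(2)}$. It commutes with $v^{(2)}$ and $\psi^{(1)}$, and
$$[Q,v^{(1)}]=-\big(v-x_1(v)\big)^{(2)},\qquad [Q,\psi^{(2)}]=(\psi-\psi\circ x_2)^{(1)}.$$
Conjugating first by $\Xi$ and then by $\exp(-Q)$ therefore gives
\begin{align*}
\Delta(v)&\longmapsto v^{(1)}+x_1(v)^{(2)}\longmapsto v^{(1)}+v^{(2)},\\
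\Delta(\psi)&\longmapsto\psi^{(1)}+\psi^{(2)}\longmapsto(\psi\circ x_2)^{(1)}+\psi^{(2)}.
\end{align*}
These are the opposite coproducts. For $e_x$, $y$ and $\sigma$, conjugation by $\Xi$ already gives the opposite coproduct, and this commutes with $Q$.

Next, $(\Delta\otimes\Id)Q=Q_{13}+\Xi_{13}Q_{23}\Xi_{13}^{-1}$ and $(\Id\otimes\Delta)Q=Q_{13}+Q_{12}$, and in each sum the two terms commute. Also $(\Delta\otimes\Id)\Xi=\Xi_{13}\Xi_{23}$ and $(\Id\otimes\Delta)\Xi=\Xi_{13}\Xi_{12}$, and $\Xi_{13}$ commutes with $Q_{12}$. Hence $(\Delta\otimes\Id)\RR'=\RR'_{13}\RR'_{23}$ and $(\Id\otimes\Delta)\RR'=\RR'_{13}\RR'_{12}$.
\end{proof}

Let $\FF=\FF_t=\bigoplus_{x\in\Pi_t}\Lambda V\otimes\C[\Gamma]$. This is an $\Eo_t$-module, on which $e_x$ is the projection onto the summand with label $x$. On that summand $v$ acts by exterior multiplication, $\psi$ by contraction with $\psi\circ(1-x)$, and $\sigma$ by parity. An element $y\in\Pi$ conjugates the label, acts naturally on $\Lambda V$, and multiplies $\C[\Gamma]$ on the left by its $\Gamma$-component.

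Let $\wb\FF$ be the same module with the sign of $\sigma$ changed. It is the tensor product of $\FF$ with the odd line. That line is transparent, has quantum dimension $-1$, and both its twists equal $1$.

Let $\wt\Eo_t$ be spanned by the basis elements with $y\in\Gamma$, and let $G'=\{t:t^{|\Gamma|}\ne1\}$. For $t\in G'$ every $1-x$ is invertible, so the Clifford algebras are all isomorphic to $\End(\Lambda V)$. Hence $\wt\Eo_t$ is the tensor product of $\End(\Lambda V)$, $\C^\Gamma\rtimes\Gamma$ and $\C[\Z/2]$. It is semisimple, and its regular module is the sum of $2^n$ copies of $\FF\oplus\wb\FF$. An endomorphism of the module $\FF$ is the identity on the factors $\Lambda V$. So it is determined by its \emph{vacuum entries}, meaning its matrix entries between vectors $1\otimes\gamma$.

The next lemma is a twisted form of the free fermion description of the Burau representation \cite{KS}. We identify $\Lambda V\otimes\Lambda V$ with $\Lambda(V\oplus V)$.

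\begin{Lem}\label{L:Burau}
The braiding $\FF_s\otimes\FF_t\to\FF_t\otimes\FF_s$ changes the labels $(x,x')$ to $(xx'x^{-1},x)$. It exchanges the two factors $\C[\Gamma]$, after multiplying the second by the $\Gamma$-component of $x$. On $\Lambda(V\oplus V)$ it acts by $\Lambda B_x$, where
$$B_x=\begin{pmatrix}1-x&x\\1&0\end{pmatrix}.$$
\end{Lem}
\begin{proof}
Only the last assertion needs proof. The vector $1\in\Lambda V$ is killed by $V^*$, so the braiding sends $1\otimes u$ to $x(u)\otimes1$. It also commutes with $\Delta(v)$, which is exterior multiplication by $(v,v)$. These two properties determine a linear map, and $\Lambda B_x$ has both.
\end{proof}

We will use the following fact. If $B$ is an endomorphism of $V'\oplus V''$ with diagonal block $B''$ on $V''$, then
\begin{equation}\label{E:str}
\text{the vacuum entry of }\operatorname{str}_{\Lambda V''}(\Lambda B)\text{ is }\operatorname{str}(\Lambda B'')=\det(1-B'').
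\end{equation}

Put $\Omega=v_1\cdots v_n\psi_1\cdots\psi_n$. Define $\mu_t(\Omega e_x\sigma)=t^{n/2}$, and let $\mu_t$ vanish on all other basis elements.

\begin{theo}\label{T:E}
The Hopf $G$-coalgebra $\Eo$ is ribbon, $\mu$ is a twist non-degenerate symmetrized integral with $\delta=1$, and $\wt\Eo$ is a core. Moreover $\Eo$ is tame of slope $n/2=2w$.
\end{theo}
\begin{proof}
\emph{Ribbon structure.} The two expressions for the twist lie in $(1,t)\wt\Eo_t$. After removing the factor $(1,t)\in\Pi$, their coordinates are Laurent polynomials in $t$. So it suffices to compare them for $t\in G'$ on $\FF\oplus\wb\FF$, and hence just on $\FF$. There they are the right and left partial quantum traces of the braiding, to which only the terms $x=x'$ contribute. Both multiply $\C[\Gamma]$ by the $\Gamma$-component of $x$. By \eqref{E:str} the scalar factors are $t^{n/2}\det(1-0)$ and $t^{-n/2}\det(x)$, which are equal.

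\emph{Integral.} In the coproduct of a basis element, the first leg can involve $\Omega$ only if $I$ and $J$ are full and every $v_i$ and $\psi_i$ goes to the first leg. This gives $(\mu_s\otimes g_t)\Delta=\mu_{st}(\cdot)1$.

The antipode does not raise the total degree in $V\oplus V^*$. Since $4$ divides $n$, we have $S(\Omega e_x)\equiv t^n\,\Omega e_{x^{-1}}$ modulo terms of lower degree. This gives $\mu_{t^{-1}}S=\mu_t$.

On $\Lambda V$ with label $x$, the supertrace of $\Omega$ is $\det(1-x)$, and that of every other $v_I\psi_J$ is zero. So for $t\in G'$ we have on $\wt\Eo_t$
\begin{equation}\label{E:muE}
\mu_t=\frac1{2|\Gamma|}(\tr_\FF-\tr_{\wb\FF})(\md\,\cdot),\qquad \md=\sum_x\frac{t^{n/2}}{\det(1-x)}\,e_x .
\end{equation}
The element $\md$ is central, so $\mu_t$ is cyclic on $\wt\Eo_t$; by continuity this holds for all $t$. As $\mu_t$ is invariant under conjugation by $G\subset\Pi$, it is cyclic on $\Eo_t$. The grading by the $G$-component of $y$ makes $\wt\Eo$ a core.

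\emph{Non-degeneracy.} For $x\in\Pi_1$, the element $e_x\theta_1^{\pm1}$ involves only basis elements with $y=x^{\pm1}$. So only $x=1$ contributes to $\mu_1((g_1\theta_1)^{\pm1})$. For that label all the $v_i$ and $\psi_i$ anticommute, and $e_1\theta_1^{\pm1}=e_1\exp(\mp\sum\psi_iv_i)$. The coefficient of $\Omega$ in this element is $1$, since $4$ divides $n$. Thus $\delta=1$.

\emph{Tameness.} We take for $\mu'$ twice the form \eqref{E:mu'}. By \eqref{E:muE} and the description of the regular module, it is given on the center of $\wt\Eo_t$ by
\begin{equation}\label{E:mu'E}
\mu'_t=\frac{1}{2^{n+1}|\Gamma|^2}(\tr_\FF+\tr_{\wb\FF})(\md^2\,\cdot).
\end{equation}
Let $\VV_t=\{\FF,\wb\FF\}$. Every fixed generator has a bounded matrix on these modules as $t\to0$. For a generator $a$ of $\Eo_1$, the element $(\Id\otimes S)\Delta_{t,t^{-1}}(a)$ is an expression in the generators of $\Eo_t$ with coefficients independent of $t$. For $a=\psi$, this is because only the forms $\psi\circ x\circ x'^{-1}$ with $x,x'\in\Pi_t$ occur. This proves condition (1). Condition (2) is clear. Condition (3) follows from \eqref{E:muE}, \eqref{E:mu'E} and Remark \ref{R:core}, because $\md=O(|t|^{n/2})$.
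\end{proof}

\subsection{The invariant as a sum of torsions}
Fix $0\neq\phi\in H^1(M,\Z)$. For $\rho:\pi_1(M)\to\Gamma$, let $\tau_\rho\in\Q(t)$ be the Reidemeister torsion of $M$ with coefficients in $W\otimes\Q(t)$, on which $\pi_1(M)$ acts by $\rho\otimes t^\phi$. It is zero if the complex is not acyclic, and it is defined up to a factor $\pm t^k$. We use the convention in which the order of $H_1$ is in the numerator.

\begin{Prop}\label{P:torsion}
There are representatives $\tau_\rho$ and an integer $\kappa$ such that, if $t$ is not a root of unity, the invariant defined by $\Eo(\Gamma,W)$ is
$$\HV'(M,t^\phi)=\frac1{|\Gamma|}\sum_{\rho\in\Hom(\pi_1(M),\Gamma)}T_\rho(t),\qquad T_\rho=t^{2w\kappa}\,\tau_\rho^4 .$$
The Laurent expansions of $\tau_\rho$ at $0$ and at $\infty$ have integer coefficients. Replacing $W$ by $W\oplus W$ replaces $T_\rho$ by $T_\rho^2$.
\end{Prop}
\begin{proof}
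In any surgery presentation, $\phi$ is non-zero on the meridian of some component. By sliding that component over the others where necessary, we arrange that $\phi$ is non-zero on every meridian. Write the resulting link $L=L_1\cup\dots\cup L_c$ as the closure of a braid $\beta$ on $p$ strands, stabilized so that the framing is the blackboard framing. Cut the first strand open, and suppose it belongs to $L_1$.

The $G$-degree of the product of the beads on $L_i$ is the value of $t^\phi$ on the framed longitude of $L_i$, which is $1$. So the universal invariant lies in the core, and we can evaluate \eqref{E:HV} by \eqref{E:muE} and \eqref{E:mu'E}. Replacing $\FF$ by $\wb\FF$ changes the sign on a closed component and has no effect on the open one. Therefore $\HV'$ is $2^{-n}|\Gamma|^{-c-1}$ times the trace of the endomorphism of $\FF$ obtained by coloring all strands by the modules $\FF$, with $\md^2$ inserted on $L_1$ and $\md$ on the other components.

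We expand this trace using Lemma \ref{L:Burau}. The labels $x_1,\dots,x_p$ of the strands must be fixed by the Artin action of $\beta$, so they define a homomorphism $\pi_1(S^3\setminus L)\to\Pi$ lifting $t^\phi$. Along $L_i$, the factor $\C[\Gamma]$ is multiplied by the image of the framed longitude. It therefore contributes $|\Gamma|$ if this image is trivial, and $0$ otherwise. The surviving labels correspond exactly to the homomorphisms $\rho:\pi_1(M)\to\Gamma$.

For such a $\rho$, let $B$ be the endomorphism of $V^{\oplus p}$ obtained by composing the matrices $B_x^{\pm1}$ along $\beta$. Let $B''$ be obtained from $B$ by deleting the first block row and column. By \eqref{E:str}, the contribution of $\rho$ is
\begin{equation}\label{E:contrib}
\frac{t^{n\kappa/2}}{|\Gamma|}\cdot\frac{\det(1-B'')}{\det(1-x_1)\prod_{i=1}^c\det(1-x_{L_i})},
\end{equation}
where $x_{L_i}$ is the label of a strand of $L_i$. The power of $t$ comes from the pivots and the numerators of $\md$, so $\kappa$ depends only on $\beta$ and $\phi$.

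On each strand with label $x$, change coordinates by $1-x$. Then $B_x$ becomes
$$\begin{pmatrix}1-xx'x^{-1}&x\\1&0\end{pmatrix},$$
the Fox Jacobian of $(x,x')\mapsto(xx'x^{-1},x)$. So $\det(1-B'')/\det(1-x_1)$ is the Fox calculus formula for the torsion of the exterior of $L$, computed from the Artin presentation with one relation omitted \cite{Kit}. The core of the $i$-th surgery torus is homotopic to a meridian of $L_i$. By multiplicativity of torsion \cite{Tu01}, gluing in that torus divides the torsion by $\det(1-x_{L_i})$. Thus the second fraction in \eqref{E:contrib} is the torsion of $M$ with coefficients in $V$.

Since $V=(W\otimes\C)^{\oplus4}$, this fraction is the fourth power of the same fraction computed on $W$, which we take as $\tau_\rho$. Its numerator and denominator lie in $\Z[t^{\pm1}]$, and the extreme coefficients of the denominator are $\pm1$. The remaining assertions follow.
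\end{proof}

\subsection{The detection theorem}
The \emph{width} of a non-zero rational function is the sum of the orders of its poles at $0$ and $\infty$, a zero counting as a pole of negative order. We use the following two results.
\begin{itemize}
\item \cite[Theorem 1.3]{FN}: if $M$ is irreducible and $\nm\phi_T>0$, then there are $\Gamma$, $W$ and $\rho$ such that $\tau_\rho$ is non-zero and has width $w\nm\phi_T$.
\item \cite[Theorem 1.1]{FV}: if $\phi\neq0$ is not fibered, then there is an epimorphism $\rho$ onto a finite group $\Gamma$ whose twisted Alexander polynomial vanishes. In particular $\tau_\rho=0$ for $W=\Z[\Gamma]$.
\end{itemize}

\begin{theo}\label{T:det}
Let $M$ be irreducible and let $0\ne\phi\in H^1(M,\Z)$. For the invariant defined by $\Eo(\Gamma,W)$, which has slope $d=2w$, the limit
$$\HV^{\mathrm{top}}_{\Gamma,W}(M,\phi)=\lim_{t\to0}\,t^{d\nm\phi_T}\,\HV'(M,t^\phi)$$
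exists and lies in $\frac1{|\Gamma|}\Z_{\ge0}$. Moreover:
\begin{enumerate}
\item If $\nm\phi_T>0$, this limit is non-zero for some $(\Gamma,W)$. Consequently, for every $\phi\neq 0$, the norm $\nm\phi_T$ is the least $\nu\ge0$ such that $\HV'(M,t^\phi)=O(|t|^{-d\nu})$ for every $d$ and every tame Hopf $G$-coalgebra of slope $d$.
\item The class $\phi$ is fibered if and only if
$$\HV^{\mathrm{top}}_{\Gamma,W}(M,\phi)=\frac{|\Hom(\pi_1(M),\Gamma)|}{|\Gamma|}\qquad\text{for all }(\Gamma,W).$$
\end{enumerate}
\end{theo}
\begin{proof}
If $T_\rho\ne0$, its leading coefficients at $0$ and at $\infty$ are fourth powers of non-zero integers. So the terms of highest order in $\sum_\rho T_\rho$ cannot cancel. By Theorems \ref{T:adj} and \ref{T:E}, each $T_\rho$ therefore has poles of order at most $d\nm\phi_T$ at $0$ and at $\infty$. Let $b_\rho\in\Z_{\ge0}$ be the coefficient of $t^{-d\nm\phi_T}$ in its expansion at $0$. Then
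$$\HV^{\mathrm{top}}_{\Gamma,W}(M,\phi)=\frac1{|\Gamma|}\sum_\rho b_\rho .$$

Suppose that $\tau_\rho$ is non-zero of width $w\nm\phi_T$. Then $T_\rho$ has width $2d\nm\phi_T$, so both of its poles have the maximal order and $b_\rho>0$. With \cite{FN} and Theorem \ref{T:adj}, this proves (1).

Suppose that $\phi$ is fibered, with fiber $\Sigma$. Since $M$ is irreducible, $\nm\phi_T=-\chi(\Sigma)$. For every $\rho$, the torsion $\tau_\rho$ is the alternating product of the characteristic polynomials of the monodromy on the groups $H_i(\Sigma,W)\otimes\Q$ (see also \cite{FK}). The monodromy is invertible over $\Z$. Hence $\tau_\rho$ has extreme coefficients $\pm1$ and width $-w\chi(\Sigma)$. So $b_\rho=1$ for all $\rho$, and the equality in (2) holds.

Conversely, suppose this equality holds for all $(\Gamma,W)$. Applying it to $W$ and to $W\oplus W$ gives $\sum b_\rho=\sum b_\rho^2=\sum 1$, so $\sum(b_\rho-1)^2=0$. Thus no $\tau_\rho$ vanishes, and $\phi$ is fibered by \cite{FV}.
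\end{proof}

\section{Examples from quantum groups}\label{S:ex}

\subsection{Doubles of graded Hopf algebras}
Let $A=\bigoplus_{i=0}^DA_i$ be a finite dimensional graded Hopf algebra with $A_D\ne0$ and $A_0$ semisimple. Bosonizations of finite dimensional Nichols algebras over finite groups are of this form, in particular the Borel parts of small quantum groups. We assume that the Drinfeld double of $A$ is ribbon. After doubling the degrees if necessary, $D$ is even.

We recall the twisted double from \cite{Vi05,LN} and \cite[\S\S2.3--2.5]{LV1}. The algebra $\wt\Do_t$ is the space $A^*\otimes A$ with a product that is polynomial in $t$. Its modules are the left $A$-modules with a right coaction $\varrho(u)=u_{(0)}\otimes u_{(1)}$ such that
\begin{equation}\label{E:YD}
\varrho(au)=a_{(2)}u_{(0)}\otimes t^{\deg a_{(3)}}a_{(3)}\,u_{(1)}S^{-1}(a_{(1)}).
\end{equation}
For $a\in A$ one has $\Delta_{s,t}(a)=a_{(1)}\otimes s^{\deg a_{(2)}}a_{(2)}$ and $S_t(a)=t^{\deg a}S(a)$. On $A^*$ the coproduct and antipode do not depend on the parameters. The crossed products $\Do_t=\wt\Do_t\rtimes G$, where $G$ acts through the grading, form a ribbon Hopf $G$-coalgebra with pivot $g_t=t^{D/2}g_1\in A^*\otimes A$.

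Let $\lambda$ be a right integral of the ordinary double $\wt\Do_1$. It vanishes on $A^*\otimes A_i$ for $i<D$. The formula for the coproduct shows that the constant family $\lambda_t=\lambda$ is a right $G$-integral of $\wt\Do$, and that its distinguished grouplike element is $t^D$ times that of $\wt\Do_1$. Since $\wt\Do_1$ is unimodular and ribbon, this element is $t^Dg_1^2=g_t^2$. Hence $\mu_t=\lambda(g_t\,\cdot)$ is a symmetrized integral \cite{BBG,Ha}. It is twist non-degenerate because $\wt\Do_1$ is factorizable. It is invariant under $G$, so its extension by zero is a symmetrized integral of $\Do$.

\begin{theo}
The Hopf $G$-coalgebra $\Do$ has core $\wt\Do$ and is tame of slope $D/2$.
\end{theo}
\begin{proof}
The double of $A_0$ is semisimple. For each of its simple modules $N$, Formula \eqref{E:YD} makes $V_t(N)=A\otimes_{A_0}N$ a graded $\wt\Do_t$-module. Its matrices are polynomial in $t$, so it is also defined at $t=0$.

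Let $\mathrm{pr}:A\to A_0$ be the projection, and let $B$ be the set of $b\in A$ with $b_{(1)}\otimes \mathrm{pr}(b_{(2)})=b\otimes1$. Then $A=B\otimes A_0$ and $V_t(N)=B\otimes N$. At $t=0$,
$$\varrho(b\otimes u)=(b_{(2)}\otimes u_{(0)})\otimes u_{(1)}S^{-1}(b_{(1)}).$$
Applying the counit to $b_{(2)}$ gives an injective graded map $B\otimes N\to N\otimes A$. So the vectors whose coaction lies in $V_0(N)\otimes A_0$ are exactly those of $1\otimes N$. Every non-zero subcomodule contains a non-zero vector of this kind, because $A_0$ is the coradical. It follows that the $V_0(N)$ are simple and pairwise non-isomorphic.

The squares of their dimensions add up to $(\dim A)^2$. Hence the map $\wt\Do_t\to\bigoplus_N\End(V_t(N))$ is an isomorphism at $t=0$. It is then an isomorphism for all but finitely many $t$, with bounded inverse near $0$. In particular $\wt\Do$ is a core.

Let $\VV_t=\{V_t(N)\}$. The expressions $(\Id\otimes S)\Delta_{t,t^{-1}}(a)$, for $a$ in $A$, $A^*$ or $G$, do not depend on $t$. This gives condition (1). Condition (2) follows from $g_t=t^{D/2}g_1$. Finally, $t^{-D/2}\mu_t$ is a bounded form on $A^*\otimes A$, so the coefficients $d_N$ of Section \ref{ss:HV} are $O(|t|^{D/2})$. Condition (3) follows from \eqref{E:mu'} and Remark \ref{R:core}.
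\end{proof}

\subsection{Unrolled quantum $\slt$}
Let $r\ge2$ be an integer not divisible by $4$. Put $\xi^x=\exp(i\pi x/r)$, $\qn x=\xi^x-\xi^{-x}$ and $[x]=\qn x/\qn1$. Let $\U$ be the ribbon Hopf $\C/2\Z$-coalgebra of \cite[Section 4]{GHP} for $\ell=2r$, with the integrals constructed there. The algebra $\U_a$ is generated by $E$, $F$ and $K^\alpha$ ($\alpha\in\C$), and satisfies $K^r=\xi^{ra}$. The pivot is $K^{1-r}$, the $K^\alpha$ are grouplike, and
$$\Delta(E)=1\otimes E+E\otimes K,\qquad\Delta(F)=K^{-1}\otimes F+F\otimes1.$$
The subalgebras generated by $E$, $F$ and $K$ form a core. We identify $\C/2\Z$ with $G$ by $t=\xi^{-ra}$, so that $G'=G\setminus\{\pm1\}$.

For $\lambda\equiv a$ modulo $2\Z$, let $V_\lambda$ be the module with basis $u_0,\dots,u_{r-1}$ and
$$K^\alpha u_k=\xi^{\alpha(\lambda-2k)}u_k,\qquad Fu_k=u_{k+1},\qquad Eu_k=[k][\lambda-k+1]u_{k-1}.$$
For $t\in G'$, the simple modules of the core are the $r$ modules $V_\lambda$ with $0\le\operatorname{Re}\lambda<2r$. The coefficients of $\mu$ are the modified dimensions \cite{CGP,Ha}
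$$d_{V_\lambda}=c\,\frac{\qn{\lambda+1}}{\qn{r\lambda}},$$
where $c\neq0$ is a constant.

\begin{theo}\label{T:sl2}
The Hopf $G$-coalgebra $\U$ is tame of slope $1-1/r$.
\end{theo}
\begin{proof}
Let $\VV_t$ consist of these $r$ modules, and put $s=\xi^\lambda$. Then $s^r=t^{-1}$, so $s\to\infty$ as $t\to0$. On $V_\lambda$ we have $E=O(|s|)$, $F=O(1)$ and $K^{\pm1}=O(|s|^{\pm1})$, and $K^\alpha$ is a scalar times a constant matrix. The generators of the neutral component act on $f\in\End(V_\lambda)$ by
$$E\cdot f=(Ef-fE)K^{-1},\qquad F\cdot f=Ff-K^{-1}fKF,\qquad K^\alpha\cdot f=K^\alpha fK^{-\alpha}.$$
These operators are bounded, which is condition (1). Since $|s|^{1-r}=|t|^{1-1/r}$, the pivot satisfies (2). Also $d_{V_\lambda}=O(|s|^{1-r})$, so (3) follows from \eqref{E:mu'} and Remark \ref{R:core}.
\end{proof}

Our last example shows that the resulting bound can be much better than the one given by the Alexander polynomial.

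\begin{Prop}
Let $r=5$, and let $M_k$ be the $0$-surgery on the connected sum of $k$ copies of the Kinoshita--Terasaka knot. The Alexander polynomial of $M_k$ is $1$. For all large multiples $k$ of $5$, Theorems \ref{T:adj} and \ref{T:sl2} give $\nm\phi_T\ge(k-10)/4$ for a generator $\phi$ of $H^1(M_k,\Z)$.
\end{Prop}
\begin{proof}
The first assertion holds because the knot has Alexander polynomial $1$. The universal invariant of the $0$-framed long knot lies in the core. It acts on $V_\lambda$ by a Laurent polynomial $P(s)$ in $s=\xi^\lambda$, the invariant of \cite{ADO}. Therefore
$$\HV'(M_k,t^\phi)=\frac{c^2}{(t-t^{-1})^2}\sum_{s^5=t^{-1}}(\xi^2s^2-2+\xi^{-2}s^{-2})\,P(s)^k .$$

The module $V_0$ has a trivial quotient, so $P(1)=1$. The module $V_1$ has a two-dimensional quotient, so $P(\xi)$ is the value of the Jones polynomial
$$-q^4+2q^3-2q^2+2q+q^{-2}-2q^{-3}+2q^{-4}-2q^{-5}+q^{-6}$$
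at a primitive fifth root of unity. This value is $-2+4q-4q^2+3q^3$, which is not $1$ because $q$ has degree $4$ over $\Q$. So $P$ is not constant.

Suppose that the top term $as^e$ of $P$ has $e\geq1$. Otherwise its bottom term has negative degree, and the same argument applies as $t\to\infty$. The coefficient of $s^{ke}$ in the summand is $a^k$ times a polynomial in $k$ whose value at $k=0$ is $-2$. So it is non-zero for large $k$. The sum over $s$ retains exactly the monomials whose exponent is divisible by $5$. Hence for large $k$ divisible by $5$, the invariant has a pole of order at least $k/5-2$ at $t=0$. The slope is $4/5$, which gives the bound.
\end{proof}

\end{document}
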